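\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Low moments by optional stopping]
{Low moments of automorphic random multiplicative function sums
by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

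\begin{abstract}
We give a short proof of Leung's theorem on the low moments of automorphic
random multiplicative function sums, with full uniformity in the exponent
and in the local law. The Euler product is estimated directly by optional
stopping. The proof uses no Gaussian comparison and no earlier result on
random multiplicative functions or multiplicative chaos. In particular, it
reproves Harper's theorem for the Steinhaus model.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Random multiplicative functions} (RMFs) imitate the coefficients of
an $L$-function drawn at random from a family. The Steinhaus model does
this for Dirichlet characters, and the Sato--Tate model for Hecke
eigenvalues. Leung \cite{Leung} introduced the following class, which
contains both.

\begin{definition}[Automorphic random multiplicative function]
Fix $d\in\N$ and a random vector
$\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_d)$ of complex numbers of
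modulus one, and write
\[
 \prod_{j=1}^d(1-\alpha_jz)^{-1}=\sum_{k\geq0}h_k(\boldsymbol\alpha)z^k.
\]
Attach an independent copy $\boldsymbol\alpha(p)$ of $\boldsymbol\alpha$
to each prime $p$. The multiplicative function $\X$ with
$\X(p^k)=h_k(\boldsymbol\alpha(p))$ is an \textit{automorphic RMF of
degree $d$}.
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{Leung}.

\begin{theorem}[Leung]\label{thm:main}
Suppose that $\X$ is an automorphic RMF of degree $d$ with
\begin{equation}\label{eq:conditions}
 \E[h_1(\boldsymbol\alpha)]=0,\qquad
 \E[|h_1(\boldsymbol\alpha)|^2]=1,\qquad
 \E[h_2(\boldsymbol\alpha)]=0.
\end{equation}
For $x\geq x_0(d)$ and $0\leq q\leq1$, we have
\[
 \E\Bigg[\bigg|\sum_{n\leq x}\X(n)\bigg|^{2q}\Bigg]
 \asymp\left(\frac{x}{1+(1-q)\sqrt{\log\log x}}\right)^q,
\]
with implied constants depending on $d$ alone.
\end{theorem}

When $d=1$ and $\alpha_1$ is uniform on the circle, this is the theorem of
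Harper \cite[Theorem~1]{Harper}. Other examples, coming from $U(d)$,
$SU(d)$ and the odd symmetric powers of $SU(2)$, are described in
\cite{Leung}.

The proof in \cite{Leung} passes through Gaussian fields and Kahane's
inequality to the Steinhaus and Rademacher Euler products, and then quotes
Harper's estimates for those. These estimates rest in turn on Gaussian
approximation of random walks at one and two points, and on Gaussian
barrier estimates. There are shorter routes to the Steinhaus upper bound.
Gorodetsky--Wong \cite{GW} derive it from results on Gaussian
multiplicative chaos when $q$ is bounded away from $1$. Hamdan
\cite[Section~2]{Hamdan} obtains it for all $q$ by chaining, a
Berry--Esseen estimate and a Gaussian ballot theorem. See also
Soundararajan--Zaman \cite{SZ} for a model problem.

We work with the given Euler product throughout, so that neither the
transference nor the transferred estimates are needed. After a change of
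measure, the logarithm of the product is a random walk indexed by the
primes. Everything we need about this walk follows by optional stopping
from the means and covariances of its steps. Apart from elementary
probability (including optional stopping and the maximal inequality for
finite martingales), we quote only the prime number theorem, the
fundamental lemma of the sieve and Parseval's identity.

For the upper bound, one application of the maximal inequality gives a
barrier on the whole critical line. The lack of translation invariance
only raises this barrier by an integrable function of the point, so the
line need not be cut into pieces. For the lower bound, we weight each point
by the distance of its walk from a flat barrier. The first moment is then
an instance of optional stopping. So is the two-point estimate, because the
product of two uncorrelated walks is a martingale. Both bounds are linked
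to the partial sums by a single decomposition, with no smoothing.

Several ideas are borrowed. The overall plan is Harper's \cite{Harper}, as
are the change of measure, the rounding of points to finer and finer grids,
and the shift off the critical line in Section~\ref{sec:lower}. The
smooth--rough decomposition and the grouping in Lemma~\ref{lem:sieve}
follow \cite[Section~2]{GW}, and the second-order expansion of the local
factors is as in \cite{Leung}. Deducing a barrier from the maximal
inequality is standard for branching random walks, and the Euler-product
integral is used as a martingale in work on almost sure bounds (see, for
instance, \cite{Verreault}). Lemma~\ref{lem:ballot} combines a weak-type
inequality going back to Burkholder \cite{Burkholder} with the approach to
moving boundaries of Denisov--Sakhanenko--Wachtel \cite{DSW}. The weight in
the lower bound is that of the truncated derivative martingale
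\cite{BK,DRSV}, which Lacoin \cite[Proposition~3.1]{Lacoin} showed to be
bounded in $L^2$ in the Gaussian setting. Lemma~\ref{lem:bonami} is a form
of Bonami's inequality \cite{Bonami}. We prove all of these in the forms
that we use.

\medskip
\noindent\textit{Notation.}
All constants, and the meaning of ``large'', depend at most on $d$ unless
indicated otherwise. The case $q=0$ is trivial, so we assume $0<q\leq1$.
We put
\begin{gather*}
 S(x):=\sum_{n\leq x}\X(n),\qquad
 T_y(u):=\sum_{\substack{n\leq u\\ p\mid n\Rightarrow p\leq y}}\X(n),\qquad
 F_y(s):=\prod_{p\leq y}\sum_{k\geq0}\frac{\X(p^k)}{p^{ks}},\\
 D_q(y):=1+(1-q)\sqrt{\log\log y},\qquad
 \ell(z):=\sum_{p\leq z}\frac1p,\qquad N:=\ell(y).
\end{gather*}
Thus $e^{\ell(z)}\asymp\log z$ for $z\geq2$, and
$D_q(y)\asymp1+(1-q)\sqrt N$ for large $y$. For $\sigma>0$, let
\begin{equation}\label{eq:parseval}
 I_y(\sigma):=\int_1^\infty|T_y(u)|^2\frac{du}{u^{1+2\sigma}}
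 =\frac1{2\pi}\int_\R\left|\frac{F_y(\sigma+it)}{\sigma+it}\right|^2dt,
\end{equation}
where the equality is Parseval's identity \cite[(5.26)]{MV}. We use without
comment the inequalities $(a+b)^q\leq a^q+b^q$ for $a,b\geq0$ and
$\E[Y^q]\leq\E[Y]^q$ for $Y\geq0$. In the other direction, H\"older's
inequality gives
\begin{equation}\label{eq:holder}
 \E[Y^q]\geq\frac{\E[Y]^{2-q}}{\E[Y^2]^{1-q}}
 \qquad(Y\geq0,\ 0<\E[Y^2]<\infty).
\end{equation}

\section{Preparation}\label{sec:prep}

We begin with the arithmetic. Let $\mathcal R_y$ be the set of squarefree
positive integers all of whose prime factors exceed $y$, and put
\[
 S_y(x):=\sum_{r\in\mathcal R_y}\X(r)T_y(x/r),\qquad
 V_y(x):=\sum_{r\in\mathcal R_y}|T_y(x/r)|^2.
\]
By \eqref{eq:conditions}, the variables $\X(r)$ with $r$ squarefree are
orthonormal. Writing $\E_{>y}$ for expectation over the primes $p>y$, we
therefore have
\begin{equation}\label{eq:variance}
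 \E_{>y}[|S_y(x)|^2]=V_y(x).
\end{equation}
Rankin's trick disposes of two error terms.

\begin{lemma}\label{lem:rankin}
For large $x$, $(\log x)^4\leq y\leq x$ and $u\geq1$, we have
\[
 \E[|S(x)-S_y(x)|^2]\ll\frac{x}{\log x},\qquad
 \E[|T_y(u)|^2]\ll u^{1-1/\log y}(\log y)^3.
\]
\end{lemma}

\begin{proof}
Let $c_{k,l}:=\E[h_k(\boldsymbol\alpha)\overline{h_l(\boldsymbol\alpha)}]$.
By \eqref{eq:conditions}, the only nonzero values with $k+l\leq2$ are
$c_{0,0}=c_{1,1}=1$. Since $|h_k|\leq\binom{k+d-1}{d-1}$, we have
\begin{equation}\label{eq:cubic}
 \sum_{k+l\geq3}|c_{k,l}|w^{k+l}\ll w^3\qquad(0\leq w\leq3/4).
\end{equation}
By independence, $c(m,n):=\E[\X(m)\overline{\X(n)}]$ is the product over
$p$ of the numbers $c_{k,l}$ with $p^k\,\|\,m$ and $p^l\,\|\,n$.

The difference $S(x)-S_y(x)$ is the sum of $\X(m)$ over those $m\leq x$
that are divisible by $p^2$ for some $p>y$. Its second moment is at most
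\[
 \sum_{p>y}\sum_{\substack{m,n\leq x\\p^2\mid m}}
 \frac{x\,|c(m,n)|}{\sqrt{mn}}
 \ll x\sum_{p>y}p^{-3/2}
 \prod_{p'\leq x}\left(1+\frac1{p'}+O(p'^{-3/2})\right)
 \ll\frac{x\log x}{\sqrt y}.
\]
This proves the first bound. With $\eta=1/\log y$, we similarly have
\[
 \E[|T_y(u)|^2]\leq u^{1-\eta}\prod_{p\leq y}
 \sum_{k,l\geq0}\frac{|c_{k,l}|}{p^{(k+l)(1-\eta)/2}}
 \leq u^{1-\eta}\prod_{p\leq y}\left(1+\frac ep+O(p^{-3/2})\right),
\]
which proves the second.
\end{proof}

The sieve converts the main part of $V_y(x)$ into an integral.

\begin{lemma}\label{lem:sieve}
There is an absolute constant $c_0>0$ such that, for large $x$,
$(\log x)^4\leq y\leq x^{c_0}$ and $U:=\lfloor x^{1/5}\rfloor$, we have
\[
 \sum_{\substack{r\in\mathcal R_y\\r>x/U}}|T_y(x/r)|^2
 \asymp\frac{x}{\log y}\int_1^U|T_y(u)|^2\frac{du}{u^2}.
\]
\end{lemma}

\begin{proof}
By the fundamental lemma \cite[Theorem~2.5]{HR}, there is an absolute
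constant $s_0$ such that any interval of length $H\geq y^{s_0}$ contains
$\asymp H/\log y$ integers with no prime factor up to $y$. For an integer
$1\leq m<U$, apply this to $(x/(m+1),x/m]$, which has length
\[
 H=x\int_m^{m+1}\frac{du}{u^2}\geq x^{3/5}.
\]
Of the integers counted, at most
$\sum_{y<p\leq\sqrt x}(H/p^2+1)\ll H/y+\sqrt x=o(H/\log y)$ are not
squarefree. So the interval contains $\asymp H/\log y$ elements $r$ of
$\mathcal R_y$, and $T_y(x/r)=T_y(m)$ for each of them. Now sum over $m$.
\end{proof}

We also need cancellation in sums over primes. For $v\ne0$, put
\[
 \lambda(v):=1+\log(|v|+|v|^{-1}).
\]

\begin{lemma}\label{lem:primes}
For real $v\neq0$ and $2\leq z\leq w$, we have
\[
 \sum_{z<p\leq w}p^{-1-iv}\ll\frac{|v|+|v|^{-1}}{\log z},
 \qquad
 \sum_{p\leq w}p^{-1-iv}\ll\lambda(v).
\]
\end{lemma}

\begin{proof}
The prime number theorem gives $\ell(e^s)=\log s+c+O(s^{-2})$ for
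$s\geq\log2$, with $c$ a constant. By partial summation, the first sum is
\[
 \int_{\log z}^{\log w}e^{-ivs}\frac{ds}s
 +O\left(\frac{1+|v|}{\log z}\right),
\]
and the integral is $O(1/(|v|\log z))$ on integrating by parts. For the
second sum, take $\log z=|v|+|v|^{-1}$ and bound the terms with $p\leq z$
trivially.
\end{proof}

We turn to the Euler product. Let $y$ be large and
$1/2\leq\sigma\leq1/2+1/\log y$. Errors will be measured by
\[
 \varepsilon_p:=p^{-3/2}+\frac{\log p}{p\log y},
 \qquad\text{which satisfies}\quad\sum_{p\leq y}\varepsilon_p\ll1.
\]
For $p\leq y$, the quantity
$\prod_j|1-\alpha_j(p)p^{-\sigma-it}|^{-2}$ is $\asymp1$. By
\eqref{eq:cubic}, its mean is
$1+p^{-2\sigma}+O(p^{-3/2})=1+1/p+O(\varepsilon_p)$. Let $L_p(t)$ be this
quantity divided by its mean, and put
\[
 \xi_p(t):=\log L_p(t),\qquad M_z(t):=\prod_{p\leq z}L_p(t).
\]
Uniformly for real $t$, we then have $\E[L_p(t)]=1$,
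$\xi_p(t)\ll p^{-1/2}$ and
\begin{equation}\label{eq:FM}
 |F_y(\sigma+it)|^2\asymp M_y(t)\log y.
\end{equation}
Moreover $Y_p(t):=L_p(t)-1=2\Re(\X(p)p^{-\sigma-it})+O(1/p)$. Setting
$\rho:=\E[h_1(\boldsymbol\alpha)^2]$, so that $|\rho|\leq1$, we obtain
\begin{equation}\label{eq:K}
 \E[Y_p(t)Y_p(u)]=K_p(t,u)+O(\varepsilon_p),\qquad
 K_p(t,u):=\frac2p\Re\left(p^{-i(t-u)}+\rho p^{-i(t+u)}\right).
\end{equation}
By Lemma~\ref{lem:primes},
\begin{equation}\label{eq:diagonal}
 \sum_{p\leq z}K_p(t,t)=2\ell(z)+O(\lambda(t))\qquad(t\neq0).
\end{equation}

Let $\PP_t$ be the probability measure with density $M_y(t)$, and let
$\PP_{t,u}$ be the one with density proportional to $M_y(t)M_y(u)$. The
vectors $\boldsymbol\alpha(p)$ remain independent under both. We reveal
them in increasing order of $p$. All processes indexed by $z\leq y$ change
only at primes, so our martingales are bounded and have finitely many
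steps.

\begin{lemma}\label{lem:tilt}
Uniformly for $p\leq y$ and real $t,u$, the following hold with errors
$O(\varepsilon_p)$:
\begin{align*}
 \E_t[\xi_p(u)]&=K_p(t,u)-\tfrac12K_p(u,u),
 &\Var_t(\xi_p(u))&=K_p(u,u),\\
 \E_{t,u}[\xi_p(t)]&=\E_t[\xi_p(t)]+K_p(t,u),
 &\Cov_{t,u}(\xi_p(t),\xi_p(u))&=K_p(t,u).
\end{align*}
\end{lemma}

\begin{proof}
We have $\xi_p=Y_p-\frac12Y_p^2+O(p^{-3/2})$, where $Y_p$ is centered and
$O(p^{-1/2})$. The two measures change the law of $\boldsymbol\alpha(p)$ by
the densities $1+Y_p(t)$ and $1+Y_p(t)+Y_p(u)+O(1/p)$. Multiply out and
apply \eqref{eq:K}. The means are $O(1/p)$, so their products do not affect
the variance or the covariance to the stated accuracy.
\end{proof}

The last preparatory lemma is a ballot estimate.

\begin{lemma}\label{lem:ballot}
Let $W_0=0,W_1,\ldots,W_n$ be a random walk whose steps are independent,
centered and at most $B$ in absolute value. Put $v_j:=\E[W_j^2]$ and
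suppose that $v_n>0$. For $a\geq1$, we have
\[
 \PP\big(W_j\leq a+2\log(1+v_j)\text{ for all }j\big)
 \ll_B\frac a{\sqrt{v_n}}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first index at which the inequality fails, or $n$ if
there is none, and put $b:=1+\E[|W_\tau|]$. Given $r\geq1$, let $\theta$ be
the first index $j$ such that $|W_j|\geq r$ or $j=\tau$. Optional stopping
for the submartingale $|W_j|$ and the martingale $W_j^2-v_j$ gives
\[
 \E[|W_\theta|]\leq b,\qquad \E[v_\theta]=\E[W_\theta^2]\leq(r+B)b.
\]
By Markov's inequality,
\begin{equation}\label{eq:weak}
 \PP(v_\tau\geq r^2)\leq\PP(|W_\theta|\geq r)+\PP(v_\theta\geq r^2)
 \leq(B+2)b/r.
\end{equation}
The resulting bound is trivially true for $0<r<1$ as well. Hence
\[
 \E[\log(1+v_\tau)]\ll\E[v_\tau^{1/4}]
 \leq\int_0^\infty\min\{1,(B+2)b/s^2\}\,ds\ll_B\sqrt b.
\]
Now $W_\tau$ has mean zero, so $\E[|W_\tau|]=2\E[\max\{W_\tau,0\}]$, while
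$W_\tau\leq a+B+2\log(1+v_\tau)$. It follows that $b\ll_Ba+\sqrt b$, and so
$b\ll_Ba$. Since $\tau=n$ on the event in the lemma, we conclude by taking
$r=\sqrt{v_n}$ in \eqref{eq:weak}.
\end{proof}

\section{The upper Euler-product estimate}

\begin{proposition}\label{prop:upper}
For large $y$ and $0<q\leq1$, we have
\[
 \E[I_y(1/2)^q]\ll\left(\frac{\log y}{D_q(y)}\right)^q.
\]
\end{proposition}

\begin{proof}
Take $\sigma=1/2$. Let $\mu$ be the probability measure
$dt/(2\pi(1/4+t^2))$ on $\R$, and put $Z:=\int M_y\,d\mu$. By
\eqref{eq:parseval} and \eqref{eq:FM}, we have $I_y(1/2)\asymp Z\log y$. We
first show that
\begin{equation}\label{eq:truncated}
 \E\big[\min\{\sqrt NZ,A\}\big]\ll1+\log A\qquad(A\geq1).
\end{equation}

Let $\delta_p$ be the largest number of the form $2^{-j}$ not exceeding
$e^{-\ell(p)}(1+\ell(p))^{-2}$, and put
\[
 t_p:=\delta_p\lfloor t/\delta_p\rfloor,\qquad
 \widehat M_z(t):=\prod_{p\leq z}L_p(t_p).
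\]
Under $\PP$, the integral $\int\widehat M_z\,d\mu$ is a positive martingale
of mean one. Let $G$ be the event that it is at most $A$ for all $z\leq y$.
The maximal inequality gives $\PP(G^c)\leq1/A$. The grids are nested, so
$\widehat M_p$ is constant on $[t_p,t_p+\delta_p)$, an interval of
$\mu$-measure $\gg\delta_p/(1+t^2)$. On $G$, we therefore have
\begin{equation}\label{eq:barrier}
 \log\widehat M_p(t)\leq\log A+\ell(p)+2\log(1+\ell(p))+O(\lambda(t))
\end{equation}
for all $p\leq y$ and $t\neq0$.

Fix $t\neq0$. Replacing $t$ by $t_p$ in either argument of $K_p$ changes it
by $O(\delta_p(\log p)/p)$, and
\[
 \sum_p\frac{\delta_p\log p}p\ll\sum_p\frac1{p(1+\ell(p))^2}
 \leq\int_0^\infty\frac{ds}{(1+s)^2}=1.
\]
Under $\PP_t$, the walk $\log\widehat M_z(t)=\sum_{p\leq z}\xi_p(t_p)$ has
independent bounded steps. By Lemma~\ref{lem:tilt} and
\eqref{eq:diagonal}, its mean is $\ell(z)+O(\lambda(t))$ and its variance
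is $v_z=2\ell(z)+O(\lambda(t))$. Let $W_z$ be the centered walk. As
$1+\ell(p)\ll(1+v_p)\lambda(t)$, the bound \eqref{eq:barrier} implies
\[
 W_p\leq a+2\log(1+v_p)\quad(p\leq y),\qquad a:=\log A+C\lambda(t),
\]
for a large constant $C$. Hence $\PP_t(G)\ll a/\sqrt N$. Indeed, this
follows from Lemma~\ref{lem:ballot} if $v_y\geq N$, and otherwise
$\lambda(t)\gg N$ and it is trivial. Since $\lambda$ is $\mu$-integrable,
\[
 \E\big[\min\{\sqrt NZ,A\}\big]
 \leq\sqrt N\int_\R\PP_t(G)\,d\mu(t)+A\,\PP(G^c)\ll1+\log A,
\]
which is \eqref{eq:truncated}.

For $0<q<1$ and $w\geq0$, we have
$w^q=q(1-q)\int_0^\infty\min\{w,A\}A^{q-2}\,dA$. Thus
\begin{align*}
 \E[(\sqrt NZ)^q]
 &\ll q(1-q)\left(\int_0^1A^{q-1}\,dA
   +\int_1^\infty(1+\log A)A^{q-2}\,dA\right)\\
 &\ll(1-q)^{-1}\ll(1-q)^{-q}.
\end{align*}
We also have $\E[Z^q]\leq\E[Z]^q=1$ for $0<q\leq1$. The smaller of the two
bounds gives $\E[Z^q]\ll D_q(y)^{-q}$.
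\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Upper bound}

Choose $y$ with $\log y=\log x/(\log\log x)^2$, so that
$D_q(y)\asymp D_q(x)$, and let $U=\lfloor x^{1/5}\rfloor$. The second bound
in Lemma~\ref{lem:rankin} gives
\[
 \sum_{r\leq x/U}\E[|T_y(x/r)|^2]
 \ll x(\log x)^4U^{-1/\log y}\ll\frac x{\log x}.
\]
By Lemma~\ref{lem:sieve}, the other terms of $V_y(x)$ sum to
$O(xI_y(1/2)/\log y)$. Using the first bound in Lemma~\ref{lem:rankin} and
\eqref{eq:variance}, we obtain
\[
 \E[|S(x)|^{2q}]\ll\E[V_y(x)^q]+\left(\frac x{\log x}\right)^q
 \ll\left(\frac x{\log y}\right)^q\E[I_y(1/2)^q]
   +\left(\frac x{\log x}\right)^q.
\]
This is $\ll(x/D_q(x))^q$ by Proposition~\ref{prop:upper}.\qed

\section{The lower Euler-product estimate}

\begin{proposition}\label{prop:lower}
For large $y$ and $0<q\leq1$, we have
\[
 \E[I_y(1/2+1/\log y)^q]\gg\left(\frac{\log y}{D_q(y)}\right)^q.
\]
\end{proposition}

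In this section $\sigma=1/2+1/\log y$, and $t,u$ lie in $[1,2]$. Put
$\Delta_p(t):=\xi_p(t)-\E_t[\xi_p(t)]$, and fix a constant $B\geq1$ such
that $|\Delta_p(t)|\leq Bp^{-1/2}$ always. Define
\[
 a:=2B+\frac{\sqrt N}{D_q(y)},\qquad
 R_z(t):=a-\sum_{p\leq z}\Delta_p(t).
\]
Then $(1-q)a\ll1$ and $a^2\ll N$, and $R_z(t)$ is a martingale under
$\PP_t$. Lemma~\ref{lem:tilt} and \eqref{eq:diagonal} give
\begin{equation}\label{eq:MR}
 M_z(t)\asymp e^{a-R_z(t)}\log z\qquad(2\leq z\leq y).
\end{equation}

We kill the walk when it falls to $B$ or below. More precisely, let
$R_z^*(t):=R_z(t)$ if $R_p(t)>B$ for all $p\leq z$, and let $R_z^*(t):=0$
otherwise. Let $\tau=\tau(t)$ be the first prime $p\leq y$ with
$R_p(t)\leq B$, or $y$ if there is none. As the steps are at most $B$, we
have
\begin{equation}\label{eq:killed}
 R_z(t)>0\quad(z\leq\tau),\qquad
 R_y^*(t)\leq R_\tau(t)\leq R_y^*(t)+B.
\end{equation}
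We estimate the first two moments of the integral of
$Q_z(t):=M_z(t)R_z^*(t)$ at $z=y$.

\begin{lemma}\label{lem:first}
There is a constant $C_1$ such that
$\E\big[Q_y(t)\one_{\{R_y^*(t)\leq C_1\sqrt N\}}\big]\geq a/4$.
\end{lemma}

\begin{proof}
We work under $\PP_t$ and omit the argument $t$. Optional stopping gives
$\E_t[R_\tau]=a$, so $\E_t[R_y^*]\geq a-B\geq a/2$ by \eqref{eq:killed}.
If the walk is at $R>B$ just before the prime $p$, the expected increase of
its cube at $p$ is
\[
 3R\,\E_t[\Delta_p^2]-\E_t[\Delta_p^3]\leq4B^2R/p.
\]
The walk stopped at $\tau$ is positive and has mean $a$. Summing over $p$,
we get $\E_t[R_\tau^3]\leq a^3+4B^2aN\ll aN$. For large $C_1$, it follows
that
\[
 \E_t\big[R_y^*\one_{\{R_y^*>C_1\sqrt N\}}\big]
 \leq\frac{\E_t[R_\tau^3]}{C_1^2N}\leq\frac a4.
\]
Subtracting proves the lemma, since $\PP_t$ has density $M_y(t)$.
\end{proof}

The next lemma shows that the primes beyond $e^{1/|t-u|}$ cost only a
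bounded factor in the correlation of two points.

\begin{lemma}\label{lem:two-point}
Let $t\neq u$ and $z:=\min\{y,e^{1/|t-u|}\}$. Then
\[
 \E[Q_y(t)Q_y(u)]\ll\E[Q_z(t)Q_z(u)].
\]
\end{lemma}

\begin{proof}
We may assume that $z<y$. Lemma~\ref{lem:primes}, with $v=t-u$ and
$v=t+u$, gives
\begin{equation}\label{eq:decorrelation}
 \sum_{z<p\leq w}K_p(t,u)\ll1\qquad(z\leq w\leq y).
\end{equation}
For every $w\leq y$, independence gives
\[
 \E[Q_w(t)Q_w(u)]=\E_{t,u}[R_w^*(t)R_w^*(u)]
 \prod_{p\leq w}\big(1+\E[Y_p(t)Y_p(u)]\big).
\]
By \eqref{eq:K}, \eqref{eq:decorrelation} and $1+s\leq e^s$, the product
over $z<p\leq y$ is $O(1)$. Let $\widetilde\E$ denote expectation under
$\PP_{t,u}$, conditional on the primes $p\leq z$. It remains to show that
\[
 \widetilde\E[R_y^*(t)R_y^*(u)]\ll R_z^*(t)R_z^*(u).
\]
Both sides vanish if either walk has been killed by time $z$, so suppose
that neither has.

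By Lemma~\ref{lem:tilt} and \eqref{eq:decorrelation}, the sums over
$z<p\leq w$ of $\E_{t,u}[\Delta_p(t)]$, of $\E_{t,u}[\Delta_p(u)]$ and of
$\Cov_{t,u}(\xi_p(t),\xi_p(u))$ are all bounded in absolute value by a
constant $C_2$. For $s\in\{t,u\}$ and $z\leq w\leq y$, put
\[
 \widetilde R_w(s):=R_w(s)+C_2+\sum_{z<p\leq w}\E_{t,u}[\Delta_p(s)]
 \geq R_w(s).
\]
Under $\PP_{t,u}$, these two walks have centered steps, independent from
prime to prime. Consequently
\[
 \widetilde R_w(t)\widetilde R_w(u)
 -\sum_{z<p\leq w}\Cov_{t,u}(\xi_p(t),\xi_p(u))
\]
is a martingale. We stop it at $\theta:=\min\{\tau(t),\tau(u)\}$. Both
walks are positive at time $\theta$ by \eqref{eq:killed}, and $\theta=y$
whenever $R_y^*(t)R_y^*(u)\neq0$. Hence
\[
 \widetilde\E[R_y^*(t)R_y^*(u)]
 \leq\widetilde\E[\widetilde R_\theta(t)\widetilde R_\theta(u)]
 \leq(R_z(t)+C_2)(R_z(u)+C_2)+C_2.
\]
This is $\ll R_z^*(t)R_z^*(u)$, as both factors exceed $B\geq1$.
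\end{proof}

\begin{lemma}\label{lem:second}
We have $\E\big[\big(\int_1^2Q_y(t)\,dt\big)^2\big]\ll e^a$.
\end{lemma}

\begin{proof}
Let $z=z(t,u)$ be as in Lemma~\ref{lem:two-point}. By that lemma, the
inequality $2Q_z(t)Q_z(u)\leq Q_z(t)^2+Q_z(u)^2$ and symmetry, it suffices
to prove for each $t$ that
\begin{equation}\label{eq:one-point}
 \int_1^2\E[Q_{z(t,u)}(t)^2]\,du\ll e^a.
\end{equation}
We again omit the argument $t$. By \eqref{eq:MR} and the bound
$R^2e^{-R}\ll e^{-R/2}$ for $R>0$,
\[
 \E[Q_z^2]=\E_t[M_z(R_z^*)^2]
 \ll e^a(\log z)\,\E_t\big[e^{-R_z/2}\one_{\{R_z^*>0\}}\big].
\]
For $2\leq w\leq y$, Lemma~\ref{lem:tilt} and \eqref{eq:diagonal} give
\[
 \psi(w):=\prod_{p\leq w}\E_t[e^{\Delta_p/2}]
 =\prod_{p\leq w}\exp\left(\tfrac18K_p(t,t)+O(\varepsilon_p)\right)
 \asymp(\log w)^{1/4}.
\]
The process $e^{-R_w/2}/\psi(w)$ is a martingale under $\PP_t$. We have
$R_\tau>0$, and $\tau\geq z$ whenever $R_z^*>0$. Optional stopping between
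the times $z$ and $\tau$ therefore gives
\[
 \E_t\big[e^{-R_z/2}\one_{\{R_z^*>0\}}\big]
 =\E_t\left[\frac{\psi(z)}{\psi(\tau)}e^{-R_\tau/2}
   \one_{\{R_z^*>0\}}\right]
 \ll\E_t\left[\left(\frac{\log z}{\log\tau}\right)^{1/4}
   \one_{\{\tau\geq z\}}\right].
\]
Since $\log z\leq|t-u|^{-1}$, we conclude that
\[
 \E[Q_z^2]\ll e^a\,\E_t\left[(\log\tau)^{-1/4}
 \min\{\log\tau,|t-u|^{-1}\}^{5/4}\right].
\]
Whatever the value of $\tau$, the integral over $u\in\R$ of the expression
in brackets equals $10$. This proves \eqref{eq:one-point}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let
\[
 Y:=\int_1^2Q_y(t)\one_{\{R_y^*(t)\leq C_1\sqrt N\}}\,dt
 \leq C_1\sqrt N\int_1^2M_y(t)\,dt.
\]
Lemmas~\ref{lem:first} and~\ref{lem:second} give $\E[Y]\geq a/4$ and
$\E[Y^2]\ll e^a$. By \eqref{eq:holder},
\[
 \E[Y^q]\gg a^{2-q}e^{-(1-q)a}\gg a^q.
\]
On the other hand, $I_y(\sigma)\gg Y(\log y)/\sqrt N$ by
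\eqref{eq:parseval} and \eqref{eq:FM}. The proposition follows because
$a/\sqrt N\geq1/D_q(y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Lower bound}\label{sec:lower}

We use the same decomposition as for the upper bound, but with $y$ a fixed
power of $x$. The following inequality then controls the conditional
fourth moment.

\begin{lemma}\label{lem:bonami}
Let $\omega(r)$ be the number of prime factors of $r$. For complex numbers
$b_r$ supported on finitely many squarefree integers, we have
\[
 \E\Bigg[\bigg|\sum_rb_r\X(r)\bigg|^4\Bigg]^{1/2}
 \leq\sum_r(4d)^{\omega(r)}|b_r|^2.
\]
\end{lemma}

\begin{proof}
Since $|\X(p)|\leq d$, expanding and using \eqref{eq:conditions} gives, for
complex numbers $f$ and $g$,
\[
 \E[|f+g\X(p)|^4]\leq|f|^4+6|f|^2|g|^2+4d|f||g|^3+d^2|g|^4
 \leq(|f|^2+4d|g|^2)^2.
\]
Write the sum in the lemma as $f+g\X(p)$, where $f$ and $g$ are now sums of
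the same kind not involving $p$. Conditioning on them and applying
Minkowski's inequality, we bound the left-hand side by
$\E[|f|^4]^{1/2}+4d\,\E[|g|^4]^{1/2}$. The lemma follows by induction on
the number of primes involved.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Suppose first that $1/2\leq q\leq1$. Let $y=x^{1/k}$, where $k\geq1/c_0$
is a constant to be chosen, and let
$U=\lfloor x^{1/5}\rfloor\geq x^{1/6}$. For $u\geq U$ we have
$u^{-2/\log y}\leq e^{-k/3}$, so
\[
 I_y(1/2+1/\log y)\leq\int_1^U|T_y(u)|^2\frac{du}{u^2}+e^{-k/3}I_y(1/2).
\]
Take $q$th moments and apply Propositions~\ref{prop:upper}
and~\ref{prop:lower}, whose constants do not depend on $k$. As
$e^{-kq/3}\leq e^{-k/6}$, we may fix $k$, in terms of $d$ only, so that
\[
 \E\left[\left(\int_1^U|T_y(u)|^2\frac{du}{u^2}\right)^q\right]
 \gg\left(\frac{\log y}{D_q(y)}\right)^q.
\]
Lemma~\ref{lem:sieve} now gives $\E[V_y(x)^q]\gg(x/D_q(x))^q$.

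Every $r\in\mathcal R_y$ with $r\leq x$ has $\omega(r)\leq k$. Hence
$\E_{>y}[|S_y(x)|^4]\leq(4d)^{2k}V_y(x)^2$ by Lemma~\ref{lem:bonami}.
Together with \eqref{eq:variance} and \eqref{eq:holder}, this yields
\[
 \E_{>y}[|S_y(x)|^{2q}]\geq(4d)^{-2k}V_y(x)^q.
\]
By Lemma~\ref{lem:rankin}, we conclude for large $x$ that
\[
 \E[|S(x)|^{2q}]\geq\frac12\E[|S_y(x)|^{2q}]
 -O\left(\left(\frac x{\log x}\right)^q\right)
 \gg\left(\frac x{D_q(x)}\right)^q.
\]

Finally, suppose that $0<q<1/2$, and put
$Y:=|S(x)|^2\sqrt{\log\log x}/x$. We have already shown that
$\E[Y^{1/2}]\gg1$ and $\E[Y^{3/4}]\ll1$. For any $c>0$, H\"older's
inequality gives
\[
 \E[Y^{1/2}]\leq c^{1/2}+\E[Y^{3/4}]^{2/3}\,\PP(Y>c)^{1/3}.
\]
Thus $\PP(Y>c)\gg1$ for a small constant $c$, and
$\E[Y^q]\geq c^q\,\PP(Y>c)\gg1$. This is the required bound, since
$D_q(x)\asymp\sqrt{\log\log x}$ in this range.
\end{proof}

\end{document}
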